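\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[A short proof of the local limit theorem]{A short proof of the local limit theorem in deterministic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kosloff and Voln\'y that every ergodic, aperiodic probability preserving system carries an integer valued, square integrable function whose ergodic sums obey the lattice local limit theorem. The function is obtained by cutting Brownian motion into frequency bands, rounding each band to the integers and copying it approximately into the system.
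\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mathcal{B},\mu,T)$ be an ergodic, aperiodic probability preserving system. This note gives a simple construction of a function $f:X\to\Z$ whose ergodic sums $S_n(f):=\sum_{i=0}^{n-1}f\circ T^i$ have asymptotically the point probabilities of a random walk. More precisely, a centered, square integrable $f:X\to\Z$ satisfies the \emph{lattice local central limit theorem} (local CLT) with variance $\sigma^2>0$ if $\|S_n(f)\|_2^2/n\to\sigma^2$ and
\[
\sup_{x\in\Z}\left|\sqrt{n}\,\mu\left(S_n(f)=x\right)-\frac{e^{-x^2/(2n\sigma^2)}}{\sqrt{2\pi\sigma^2}}\right|\xrightarrow[n\to\infty]{}0.
\]

Burton and Denker \cite{BD} discovered that every aperiodic system, even one of zero entropy, has a function satisfying the central limit theorem (CLT). Lacey \cite{La} obtained self-similar processes with a suitable spectral representation as limits of ergodic sums, and Voln\'y \cite{Vo} constructed functions satisfying the invariance principle. The local CLT is due to Kosloff and Voln\'y \cite{KV}, with $\sigma^2=2(\ln 2)^2$. It was extended to $\Z^d$ valued functions in \cite{KS} and to non-ergodic systems in \cite{CKS}.

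The last three papers share one argument. An independent triangular array is embedded exactly in the system, by means of Alpern towers independent of a partition. A main term is then extracted from $S_n(f)$, the Lindeberg condition is verified, and the characteristic function of the main term is estimated in two ranges. We prove the theorem without any of these steps. The variance may be prescribed, and $T$ need not be invertible.

\begin{thm*}[See Theorem \ref{thm: main}]
Let $(X,\mathcal{B},\mu,T)$ be an ergodic, aperiodic probability preserving system and let $\sigma>0$. Then some $f\in L^2(\mu)$ with integer values and zero mean satisfies the local CLT with variance $\sigma^2$.
\end{thm*}

As in \cite{Vo} and \cite{KV}, our function is a series of coboundaries with growing time scales, and from \cite{KV} we take the device of making each term independent of a long stretch of the earlier ones. The difference lies in the terms, which here are modelled on randomly rounded frequency bands of Brownian motion. (For the use of spectral representations in this subject see \cite{La}.) The bands add up to a Gaussian variable, which gives the CLT and the variance. A single band makes the law of $S_n(f)$ smooth. That smoothness and the CLT imply the local CLT is a known principle, see McDonald \cite{McD} and R\"ollin and Ross \cite{RR}; the Appendix proves the form we need. Finally, because the functions are integer valued, an approximate embedding in $L^2$ is enough, and it comes from the standard method of copying a process along the columns of a Kakutani tower.

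\subsection*{Notation}
The space $(X,\mathcal{B},\mu)$ is standard. A point of positive measure would be periodic, so $\mu$ is non-atomic; this is our only use of standardness and aperiodicity. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ depending only on $\sigma$. The integer and fractional parts of $d\in\mathbb{R}$ are $\lfloor d\rfloor$ and $\{d\}$.

\section{Kakutani towers and approximate realizations of stationary sequences}

We recall Lyapunov's convexity theorem \cite{Ly}: if $\nu_1,\ldots,\nu_r$ are finite non-atomic measures on a measurable space, then the set of all vectors $(\nu_1(F),\ldots,\nu_r(F))$, with $F$ measurable, is convex.

\begin{lemma}\label{lem: copy}
Let $\nu_1,\ldots,\nu_r$ be non-atomic probability measures on $(X,\mathcal{B})$ and let $\xi$ be a random element of $\Z^\Z$. There is a measurable $\zeta:X\to\Z^\Z$ which has the law of $\xi$ under every $\nu_s$.
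\end{lemma}
\begin{proof}
By Lyapunov's theorem, any measurable set can be split into two parts which have equal measure for every $\nu_s$. Splitting repeatedly, we get a sequence of functions $X\to\{0,1\}$ which are independent fair bits under every $\nu_s$. Some Borel function of such a sequence has the law of $\xi$.
\end{proof}

The next proposition is the only dynamical ingredient of the proof.

\begin{proposition}\label{prop: realization}
Let $\xi=(\xi(i))_{i\in\Z}$ be a stationary sequence of integer valued, square integrable random variables. Given a countable measurable partition $\mathcal{P}$ of $X$, $N\in\mathbb{N}$ and $\epsilon>0$, there is a sequence $\eta=(\eta(i))_{i\in\Z}$ of functions on $X$ which has the law of $\xi$, is independent of $\mathcal{P}$, and satisfies
\[
\left\|\eta(0)\circ T^n-\eta(n)\right\|_2\leq\epsilon\qquad\text{for }0\leq n\leq N.
\]
\end{proposition}
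\begin{proof}
Let $\delta>0$ and take a set $B$ with $0<\mu(B)<\delta$. By ergodicity, the hitting time $\tau(x):=\min\{j\geq 0:T^jx\in B\}$ is almost surely finite. We call the non-null sets $A\cap\{\tau=j\}$, with $A\in\mathcal{P}$ and $j\geq 0$, \emph{cells}. Select finitely many cells whose union $X_0$ has measure greater than $1-\delta$.

For a selected cell $C\subset\{\tau=j\}$ put $\nu_C(F):=\mu(T^{-j}F\mid C)$. This measure is non-atomic, since $\nu_C\leq\mu/\mu(C)$. By Lemma \ref{lem: copy}, there is one $\zeta$ which has the law of $\xi$ under all the $\nu_C$. Define
\[
\eta(i):=\zeta(i-j)\circ T^j\qquad\text{on }X_0\cap\{\tau=j\}.
\]
By stationarity, $\eta$ has the law of $\xi$ conditionally on each selected cell. On each remaining cell, let $\eta$ be any sequence with this conditional law (Lemma \ref{lem: copy} with $r=1$). Then $\eta$ has the law of $\xi$ and is independent of $\mathcal{P}$.

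Let $0\leq n\leq N$. Suppose that $x$ and $T^nx$ lie in $X_0$ and that $j:=\tau(x)\geq n$. Then $\tau(T^nx)=j-n$, so
\[
\eta(0)(T^nx)=\zeta(n-j)(T^jx)=\eta(n)(x).
\]
Since $\mu(\tau<n)\leq n\delta$, the functions $\eta(0)\circ T^n$ and $\eta(n)$ agree outside a set of measure at most $(N+2)\delta$. Both have the law of $\xi(0)$, so for every $t>0$,
\[
\left\|\eta(0)\circ T^n-\eta(n)\right\|_2^2\leq 4t^2(N+2)\delta+4\,\E\left(\xi(0)^2\mathbf{1}_{[|\xi(0)|>t]}\right).
\]
This is at most $\epsilon^2$ if we first choose $t$ large and then $\delta$ small.
\end{proof}

\begin{remark}
If $T$ is invertible, then $\nu_C=\mu(\,\cdot\mid T^jC)$ and Lyapunov's theorem is not needed: to halve a set for all the $\nu_C$, halve it within each atom of the finite partition generated by the sets $T^jC$. In this case ergodicity can be dropped as well. It serves only to make $\tau$ finite, and for that one can take $B$ to be the base of a high Rokhlin tower together with the small complement of the tower. So the proof also gives \cite[Theorem 3.2]{CKS}.
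\end{remark}

\section{Construction of the function and proof of the CLT}

Fix $\sigma>0$. On an auxiliary probability space take independent $G_1,U_1,G_2,U_2,\ldots$, where $U_k$ is uniform on $[0,1)$ and $G_k=(G_k(i))_{i\in\Z}$ is the centered stationary Gaussian sequence with covariance
\[
\E\left(G_k(i)G_k(j)\right)=\frac{\sigma^2}{\pi}\int_{2^{-k}}^{2^{1-k}}\frac{\cos((i-j)\theta)}{\theta^2}\,d\theta .
\]
For $n\geq 1$, the increment $D_k(n):=G_k(n)-G_k(0)$ has variance
\begin{equation}\label{eq: variance}
v_k(n)=\sigma^2n\int_{n2^{-k}}^{n2^{1-k}}h(s)\,ds,\qquad\text{where }h(s):=\frac{2(1-\cos s)}{\pi s^2}.
\end{equation}
The function $h$ is a probability density on $(0,\infty)$ and $h\leq 1$. In particular
\begin{equation}\label{eq: bounds}
v_k(n)\lesssim n^22^{-k},\qquad\text{and also}\qquad\|G_k(0)\|_2\lesssim 2^{k/2}.
\end{equation}
Rounding produces stationary integer valued sequences $\xi_k$, with increments $\Delta_k$:
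\[
\xi_k(i):=\lfloor G_k(i)+U_k\rfloor,\qquad\Delta_k(n):=\xi_k(n)-\xi_k(0).
\]

\begin{lemma}\label{lem: rounding}
For all $k,n\geq 1$ and $x\in\Z$,
\begin{itemize}
\item[(a)] $\left\|\Delta_k(n)-D_k(n)\right\|_2\lesssim n^{1/4}2^{-k/8}$;
\item[(b)] $\left|\PP(\Delta_k(n)=x+1)-\PP(\Delta_k(n)=x)\right|\leq 1/v_k(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
The variable $V:=\{G_k(0)+U_k\}$ is uniform on $[0,1)$ and independent of $G_k$, and $\Delta_k(n)=\lfloor D_k(n)+V\rfloor$. For a real number $d$,
\[
\E\left(\lfloor d+V\rfloor-d\right)^2=\{d\}(1-\{d\})\leq\min(1,|d|)\leq|d|^{1/2}.
\]
Hence $\|\Delta_k(n)-D_k(n)\|_2^2\leq\E|D_k(n)|^{1/2}\leq v_k(n)^{1/4}$, and (a) follows from \eqref{eq: bounds}. If $p$ is the normal density of $D_k(n)$, then
\[
\PP(\Delta_k(n)=x)=\int_0^1\!\!\int_0^1p(x+s-u)\,ds\,du.
\]
This gives (b), because $|p'|\leq 1/v_k(n)$.
\end{proof}

We now apply Proposition \ref{prop: realization} to $\xi_1,\xi_2,\ldots$ in turn. Finitely many integer valued functions generate a countable partition, so we obtain sequences $\eta_k$ on $X$ such that, with $g_k:=\eta_k(0)$:
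\begin{itemize}
\item[(A)] $\eta_k$ has the law of $\xi_k$ and is independent of the family
\[
\left\{\eta_j(i),\ g_j\circ T^i:\ 1\leq j<k,\ 0\leq i\leq 4^k\right\};
\]
\item[(B)] $\left\|g_k\circ T^n-\eta_k(n)\right\|_2\leq 2^{-k}$ for $0\leq n\leq 4^k$.
\end{itemize}
Define
\[
f:=\sum_{k=1}^\infty\left(g_k\circ T-g_k\right).
\]
By (A), (B), \eqref{eq: bounds} and Lemma \ref{lem: rounding}(a),
\[
\|g_k\circ T-g_k\|_2\leq 2^{-k}+\|\Delta_k(1)\|_2\lesssim 2^{-k/8}.
\]
Thus the series converges in $L^2(\mu)$. Its terms are integer valued and centered, and so is $f$.

\begin{theorem}\label{thm: main}
The function $f$ satisfies the local CLT with variance $\sigma^2$.
\end{theorem}

\subsubsection*{Discussion of the proof of Theorem \ref{thm: main}}
At time $n$, the terms with $4^k<n$ contribute little, and by (B) the others can be replaced by independent copies of the $\Delta_k(n)$. Undoing the rounding leaves a Gaussian variable, which proves the CLT. In Section \ref{sec: LLT} we apply Lemma \ref{lem: rounding}(b) to the one term with $2^k$ close to $n$.

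\subsection{Proof of the CLT}
Let $n\geq 2$ and let $m\geq 1$ be the least integer with $n\leq 4^m$, so that $\sqrt{n}\leq 2^m<2\sqrt{n}$. Put $Y_k(n):=\eta_k(n)-\eta_k(0)$, which has the law of $\Delta_k(n)$. Telescoping gives
\[
S_n(f)=\sum_{k\geq 1}\left(g_k\circ T^n-g_k\right)=Z_n+W_n+E_n,
\]
where
\[
Z_n:=\sum_{k<m}\left(g_k\circ T^n-g_k\right),\qquad W_n:=\sum_{k\geq m}Y_k(n),\qquad E_n:=\sum_{k\geq m}\left(g_k\circ T^n-\eta_k(n)\right).
\]
The series for $E_n$ converges in $L^2$ by (B), and hence so does the series for $W_n$. All three functions are integer valued.

\begin{lemma}\label{lem: decomposition}
The functions $Z_n,Y_m(n),Y_{m+1}(n),\ldots$ are independent. Moreover, $\|Z_n\|_2\lesssim n^{1/4}$ and $\|E_n\|_2\leq 2/\sqrt{n}$.
\end{lemma}
\begin{proof}
For $k\geq m$ we have $n\leq 4^k$, so by (A), $Y_k(n)$ is independent of the vector $(Z_n,Y_m(n),\ldots,Y_{k-1}(n))$. Since $\|g_k\|_2\leq\|G_k(0)\|_2+1\lesssim 2^{k/2}$, we have $\|Z_n\|_2\lesssim 2^{m/2}\lesssim n^{1/4}$. By (B), $\|E_n\|_2\leq 2^{1-m}\leq 2/\sqrt{n}$.
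\end{proof}

\begin{proposition}\label{prop: CLT}
As $n\to\infty$, $\|S_n(f)\|_2^2/n\to\sigma^2$ and $S_n(f)/\sqrt{n}$ converges in distribution to $\mathcal{N}(0,\sigma^2)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem: decomposition}, $\|S_n(f)-W_n\|_2\lesssim n^{1/4}$, and $W_n$ has the law of $\sum_{k\geq m}\Delta_k(n)$. By Lemma \ref{lem: rounding}(a),
\[
\Big\|\sum_{k\geq m}\Delta_k(n)-\sum_{k\geq m}D_k(n)\Big\|_2\lesssim n^{1/4}.
\]
Both errors are $o(\sqrt{n})$, so it suffices to prove the two claims for $\sum_{k\geq m}D_k(n)$. This is a centered Gaussian variable, and by \eqref{eq: variance} its variance is
\[
\sigma^2n\int_0^{n2^{1-m}}h(s)\,ds.
\]
The integral tends to $1$, because $n2^{1-m}>\sqrt{n}$.
\end{proof}

\section{Proof of the local CLT}\label{sec: LLT}

\begin{proposition}\label{prop: smooth}
For all $n\geq 2$ and $x\in\Z$,
\[
\left|\mu\left(S_n(f)=x+1\right)-\mu\left(S_n(f)=x\right)\right|\lesssim\frac{1}{n}.
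\]
\end{proposition}
\begin{proof}
Choose $k$ with $2^{k-1}<n\leq 2^k$, and note that $k\geq m$. The interval of integration in \eqref{eq: variance} then lies in $[\frac12,2]$ and has length at least $\frac12$. As $h$ is positive and continuous on $[\frac12,2]$, we get $1/v_k(n)\lesssim 1/n$.

By Lemma \ref{lem: decomposition}, $Z_n+W_n$ is the sum of $Y_k(n)$ and an integer valued function independent of $Y_k(n)$. Conditioning on that function and using Lemma \ref{lem: rounding}(b),
\[
\left|\mu\left(Z_n+W_n=x+1\right)-\mu\left(Z_n+W_n=x\right)\right|\leq\frac{1}{v_k(n)}\lesssim\frac1n.
\]
Finally, since $E_n$ is integer valued,
\[
\mu\left(S_n(f)\neq Z_n+W_n\right)=\mu(E_n\neq 0)\leq\|E_n\|_2^2\leq\frac4n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The limit of $\|S_n(f)\|_2^2/n$ is given by Proposition \ref{prop: CLT}. By Propositions \ref{prop: CLT} and \ref{prop: smooth}, Lemma \ref{lem: upgrade} below applies to $X_n=S_n(f)$.
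\end{proof}

\section{Appendix}

The following lemma is an instance of the principle from \cite{McD,RR} mentioned in the introduction. Let $\varphi$ denote the density of $\mathcal{N}(0,\sigma^2)$.

\begin{lemma}\label{lem: upgrade}
Let $X_n$ be integer valued random variables such that $X_n/\sqrt{n}$ converges in distribution to $\mathcal{N}(0,\sigma^2)$. Suppose that $\left|\PP(X_n=x+1)-\PP(X_n=x)\right|\leq C/n$ for all $x\in\Z$ and $n\geq 2$. Then
\[
\sup_{x\in\Z}\left|\sqrt{n}\,\PP(X_n=x)-\varphi\left(x/\sqrt{n}\right)\right|\xrightarrow[n\to\infty]{}0.
\]
\end{lemma}
\begin{proof}
The limit law has a continuous distribution function, so
\[
\rho_n:=\sup_{I}\left|\PP\left(X_n/\sqrt{n}\in I\right)-\int_I\varphi\right|\xrightarrow[n\to\infty]{}0,
\]
where $I$ runs over all intervals. Fix $\delta>0$ and put $\ell:=\lceil\delta\sqrt{n}\rceil$. For $x\in\Z$ let $I:=[x/\sqrt{n},(x+\ell)/\sqrt{n})$, an interval of length $|I|=\ell/\sqrt{n}\geq\delta$. Averaging over $x,\ldots,x+\ell-1$ in the first inequality, and over $I$ in the second, gives
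\[
\left|\sqrt{n}\,\PP(X_n=x)-\frac{\PP(X_n/\sqrt{n}\in I)}{|I|}\right|\leq C|I|,\qquad
\left|\varphi\left(x/\sqrt{n}\right)-\frac{1}{|I|}\int_I\varphi\right|\leq\|\varphi'\|_\infty|I|.
\]
The supremum in the statement is therefore at most $(C+\|\varphi'\|_\infty)\ell/\sqrt{n}+\rho_n/\delta$. Let $n\to\infty$ and then $\delta\to 0$.
\end{proof}

\end{document}
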